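\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Optimal Density Estimation on Unknown Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the minimax rate for estimating a $C^\beta$ density at a point of an unknown $m$-dimensional $C^{1+\alpha}$ manifold with unknown Lipschitz boundary. The boundary has no effect on the rate. We use the data to find a ball that must lie in the interior and extrapolate from it, which gives a boundary correction of any order. For $\alpha\ge1$ this attains the classical rate $N^{-\beta/(2\beta+m)}$ on the whole range $\beta\le1+\alpha$. On rougher manifolds the classical rate can fail, because area is hidden between the sample points. We find the threshold at which it fails and the exact rate beyond the threshold, using an estimator built from close pairs of points and a matching lower bound. We also find the exact rate for uniform distributions on manifolds of bounded curvature in dimension seven and higher, which is slower than $N^{-1/2}$.
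\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

The number of samples needed to estimate a density on $\R^n$ grows exponentially with $n$. A common remedy in machine learning is to assume that the data lie on a manifold of small dimension $m$, in the hope that $m$ will replace $n$ in the rate of convergence. On a known smooth manifold this hope is justified: from $N$ samples, a density with $\beta$ derivatives can be estimated at a point with error of order $N^{-\beta/(2\beta+m)}$. In applications the manifold is not known, and it often has a boundary. The question is how much accuracy this costs.

Berry and Sauer \cite{BS} showed that an unknown boundary need not spoil a kernel density estimator (KDE). For a $C^4$ density and a boundary of bounded curvature, they estimate the distance and direction to the boundary and construct a correction whose bias is $O(h^2)$ in the bandwidth $h$, at the boundary as well as in the interior. This corresponds to an error of order $N^{-2/(m+4)}$. For unknown manifolds without boundary, Berenfeld and Hoffmann \cite{BH} attained the classical rate when the manifold has at least one more derivative than the density. They left open what happens for smoother densities in dimensions $m\ge2$.

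Here we find the minimax rate when both the manifold and its boundary are unknown. The manifold is of class $C^{1+\alpha}$ for an arbitrary $\alpha>0$, the boundary may have corners, and the density may vanish. The range of exponents $\beta$ includes all of $0<\beta\le1+\alpha$, which is the range in which $C^\beta$ smoothness does not depend on the choice of chart. The upper and lower bounds match without logarithmic factors.

One might expect the answer to be the classical rate throughout. This is true for $\alpha\ge1$, and the proof does not locate the boundary at all. We look for a small ball near the base point that is well covered by data, show that it lies inside the manifold, and extrapolate from it. For $\alpha<1$ the expectation is false in general. A density is mass per unit area, and a manifold can carry extra area in wrinkles that are finer than the spacing of the data. Some of this area can be measured from the rare pairs of sample points that are unusually close together. The rest cannot be measured by any method, and above an explicit dimension it determines the rate.

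Section \ref{background} reviews earlier work and defines the model. Section \ref{boundary} states the main theorem and constructs the estimators, and Section \ref{discussion} discusses what remains open. The proofs are in the two appendices.

\section{Background}\label{background}

Let $X_1,\dots,X_N$ be independent samples from a density $f$ with respect to the volume measure $dV$ of an $m$-dimensional manifold $\M\subset\R^n$. The first estimators of $f$ required $\M$ to be known \cite{Hendriks,Pelletier}. When it is not, one can use a kernel on the ambient space,
\begin{equation}\label{kde}
\frac1{Nh^m}\sum_{i=1}^NK\left(\frac{X_i-x}{h}\right).
\end{equation}
Uniform convergence of \eqref{kde} is studied in \cite{WuWu,BaePolonik}. The closest earlier minimax result is the following. We quote it for comparison only.

\begin{thm}[Berenfeld and Hoffmann \cite{BH}]\label{thmBH}
Consider compact manifolds without boundary whose reach is bounded below, whose exponential maps are bounded in $C^{1+\alpha}$, and on which $f$ is bounded in $C^\beta$ in exponential coordinates. An estimator of the form \eqref{kde} has pointwise risk $O(N^{-s/(2s+m)})$ with $s=\min\{\alpha,\beta\}$. For suitable values of the bounds, no estimator has risk of smaller order than $N^{-\beta/(2\beta+m)}$. If $m=1$ and $f$ is bounded below, this last rate can be attained for every $\alpha$.
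\end{thm}

Divol \cite{Divol} obtained optimal rates in the Wasserstein distance under the same restriction $\beta\le\alpha$, also without boundary. His method estimates the volume measure with the local polynomial fits of Aamari and Levrard \cite{AL}, and we use a fit of this kind below.

Near a boundary, \eqref{kde} is inconsistent. On a known interval the classical cure is a kernel that reproduces polynomials \cite{GM}. The case of an interval with unknown endpoints is treated in \cite{HallPark,CJM}. Local polynomial estimators are minimax on very general \emph{known} domains in Euclidean space \cite{BKO,BK}, and \cite{BKO} also discusses unknown convex domains under an integrated loss. Optimal estimation of the boundary of a manifold is the subject of \cite{AAL}.

We now define the model. For $s>0$, the norm of $C^s$ controls the derivatives of order at most $\lceil s\rceil-1$ and the H\"older constant, of exponent $s+1-\lceil s\rceil$, of the highest ones. Thus $C^2$ means that the gradient is Lipschitz. We write $B(y,t)$ for an open ball in $\R^n$ and $B_T(u,t)$ for an open ball in a subspace $T$. The orthogonal projection onto $T$ is $\pi_T$, and $\angle(T,T')=\|\pi_T-\pi_{T'}\|$.

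\begin{Def}\label{model}
Fix integers $1\le m<n$, a point $x\in\R^n$, and constants $\alpha,\beta,L,\rho>0$ and $0<\kappa<1$. The class $\Sigma$ consists of the probability distributions that agree in $B(x,\rho)$ with $f\,dV$ on a closed set $\M$ containing $x$, where the following hold.
\begin{itemize}
\item[(A1)] $\M\cap B(x,\rho)$ is contained in a graph $\Gamma=\{x+u+g(u):u\in B_{T_x}(0,\rho)\}$. Here $T_x$ is an $m$-dimensional subspace, $g$ takes values in $T_x^\perp$, $g(0)=0$, $Dg(0)=0$ and $\|g\|_{C^{1+\alpha}}\le L$.
\item[(A2)] Call $\Gamma\cap B(y,t)$, for $y\in\Gamma$, a \emph{cap} of radius $t$. For $0<t\le\rho/2$, the set $\M\cap B(x,t)$ contains a cap of radius $\kappa t$. So does $B(y,t)\setminus\M$, for every $y\in\Gamma\cap B(x,\rho/2)$ that is not in $\M$.
\item[(A3)] $f\ge0$ is the restriction to $\M$ of a function $F$ with $\|F\|_{C^\beta(\R^n)}\le L$.
\end{itemize}
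\end{Def}

Condition (A2) is a form of the corkscrew condition of \cite{JK}. It holds when there is no boundary, and it holds for Lipschitz boundaries with constants that do not depend on how close $x$ is to the boundary. Nothing is assumed outside $B(x,\rho)$, so $\M$ need not be compact. When $\beta\le1+\alpha$, condition (A3) amounts to $C^\beta$ smoothness in any $C^{1+\alpha}$ chart. In that range the model of Theorem \ref{thmBH} is contained in $\Sigma$, after a change of constants.

The minimax risk is
\[
\mathcal R_N(\Sigma)=\inf_{\hat f}\ \sup_{\Sigma}\ \bigl(\E|\hat f-f(x)|^2\bigr)^{1/2},
\]
where $\hat f$ ranges over all functions of $N$ independent samples. The constants $c,C,h_0>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $m,n,\alpha,\beta,L,\rho,\kappa$. Throughout,
\[
b=\min\{\beta,1+\alpha\},\qquad a=\min\{\alpha,1\}.
\]

\section{Boundary and Area Correction}\label{boundary}

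Our main result identifies the minimax rate as the slower of two competing rates.

\begin{thm}[Minimax Rate]\label{main}
Let
\[
\lambda_1=\frac{b}{2b+m},\qquad
\lambda_2=\frac{4\alpha b\,(m+2\alpha)}{m\,(4\alpha b+2\alpha m+bm)},\qquad
\lambda=\min\{\lambda_1,\lambda_2\}.
\]
If $\alpha<1$ and $\beta>1+\alpha$, assume that $n\ge m+2$. Then for all sufficiently large $N$,
\[
c\,N^{-\lambda}\le\mathcal R_N(\Sigma)\le C\,N^{-\lambda}.
\]
The upper bound needs no condition on $n$. The lower bound holds even for smooth compact manifolds without boundary.
\end{thm}

Since the upper bound allows a boundary and the lower bound does not use one, an unknown boundary costs only a constant factor. Clearing denominators shows that $\lambda_2<\lambda_1$ if and only if
\begin{equation}\label{elbow}
b\,(m^2-4\alpha m-16\alpha^2)>2\alpha m\,(m+4\alpha).
\end{equation}
This inequality forces $m>2(1+\sqrt5)\alpha$ and $b>2\alpha$, and hence $\alpha<1$. So for $\alpha\ge1$ the rate is always $N^{-b/(2b+m)}$.

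\begin{examp}[Bounded Curvature and Smoother]\rm
For $\alpha=1$ and $\beta=2$ the rate is $N^{-2/(m+4)}$. This is the rate of \cite{BS}, now with two derivatives of $f$ instead of four and with corners allowed. Theorem \ref{thmBH} gives only $N^{-1/(m+2)}$ for these exponents. For a $C^4$ density on a $C^4$ manifold the rate is $N^{-4/(m+8)}$.
\end{examp}

\begin{examp}[Rough Manifolds]\rm
For $\alpha=1/2$ and $\beta=3/2$ the classical rate holds if and only if $m\le11$. For a Lipschitz density on a surface, so that $\beta=1$ and $m=2$, the classical rate $N^{-1/4}$ holds if and only if $\alpha\ge(\sqrt3-1)/4$. At $\alpha=1/10$ the rate is $N^{-11/70}$.
\end{examp}

The estimator is built in three stages. Section \ref{interior} finds an interior ball, Section \ref{extrap} extrapolates from it, and Section \ref{area} corrects for the area of fine wrinkles. We assume that four independent samples of size $N$ are available, since splitting the data changes only the constants. We place $x$ at the origin and take a bandwidth with
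\begin{equation}\label{hrange}
N^{-1/(2b+m)}\le h\le h_0,\qquad\text{so that}\qquad (Nh^m)^{-1/2}\le h^b.
\end{equation}

\subsection{Finding an Interior Ball}\label{interior}

Let $\mathcal X$ be the set of points of the first sample in $B(0,4h)$. Choose $C_0$ so that $\dist(y,T_x)<C_0h^{1+a}$ on $\Gamma\cap B(0,4h)$ for every member of $\Sigma$. Let $\kappa_1$ be a small constant and $\kappa_2$ a much smaller one. A pair $(T,u_0)$, with $T$ an $m$-dimensional subspace and $u_0\in B_T(0,h)$, is \emph{admissible} if
\begin{itemize}
\item[(i)] $\dist(X,T)<C_0h^{1+a}$ for every $X\in\mathcal X$, and
\item[(ii)] every point of the closure of $B_T(u_0,2\kappa_1h)$ is at distance less than $\kappa_2h$ from $\pi_T\mathcal X$.
\end{itemize}
These conditions can be checked from the data. They are also open conditions, so we may take the first admissible pair from a fixed countable dense list. We write $\Omega=B_T(u_0,\kappa_1h)$.

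\begin{lem}[Interior Ball]\label{lemball}
Assume \eqref{hrange}.
\begin{itemize}
\item[(a)] Every admissible pair satisfies $\angle(T,T_x)\le Ch^a$, and every point of $\Gamma\cap B(0,4h)$ that projects into $\Omega$ belongs to $\M$.
\item[(b)] There is a constant $C_1$ such that if $f(x)\ge C_1h^b$, an admissible pair exists with probability at least $1-C\exp(-ch^{-b})$.
\end{itemize}
\end{lem}

The proof is in \ref{upper}. Part (a) holds because any gap in $\M$ over $\Omega$ would come with a large empty cap, which (ii) excludes. If there is no admissible pair, all our estimators return $0$. By part (b), this is likely only when $0$ is already an accurate answer.

\subsection{Extrapolating from the Interior}\label{extrap}

Given an admissible pair, let $\hat g:T\to T^\perp$ be a polynomial of degree at most $\lceil\alpha\rceil$ that minimizes
\[
\max_{X\in\mathcal X}|X-\pi_TX-\hat g(\pi_TX)|.
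\]
Let $K$ be the function that vanishes outside $\Omega$, is a polynomial of degree at most $\lceil b\rceil-1$ on $\Omega$, and satisfies $\int Kp=p(0)$ for all polynomials $p$ of that degree. The area element of a graph with gradient $G$ is $J(G)=\det(\Id+G^\top G)^{1/2}$. Using the second sample, define
\begin{equation}\label{first}
f_{h,N}(x)=\frac1N\sum_{X_i\in B(0,4h)}\frac{K(\pi_TX_i)}{J\bigl(D\hat g(\pi_TX_i)\bigr)}.
\end{equation}

\begin{thm}[Boundary Correction of Any Order]\label{thmfirst}
Assume \eqref{hrange}, and let $S\le L$ be the supremum of $f$ on $\M\cap B(0,4h)$. Then, uniformly over $\Sigma$,
\[
\E f_{h,N}(x)-f(x)=O\bigl(h^b+Sh^{\alpha+a}\bigr),\qquad
\E|f_{h,N}(x)-f(x)|^2=O\Bigl(h^{2b}+S^2h^{2\alpha+2a}+\frac1{Nh^m}\Bigr).
\]
\end{thm}

The proof is in \ref{upper}. The area element is quadratic in the slope of the graph, so its error is the product of the slope, of order $h^a$, and the error in the slope, of order $h^\alpha$. For $\alpha\ge1$ we have $\alpha+a\ge b$. The choice $h=N^{-1/(2b+m)}$ then proves the upper bound in Theorem \ref{main}.

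\subsection{Area Correction from Close Pairs}\label{area}

Suppose now that $\alpha\le1$. The term $h^{2\alpha}$ in Theorem \ref{thmfirst} is the relative area of wrinkles at scale $h$. Fitting planes at the scale $\eps$ of the sample spacing reduces it to $\eps^{2\alpha}$. To go further we use pairs of points at a distance $r$ much smaller than $\eps$, since the slopes of their chords detect wrinkles down to scale $r$.

Write $\tilde f=f_{h,N}(x)$ and let $C_2$ be a large constant. If $\tilde f\le C_2h^{\min\{b,1\}}$, we keep $\tilde f$ as the estimate. Otherwise set
\begin{equation}\label{scales}
\eps=(N\tilde f)^{-1/m},\qquad r=\eps\,(\eps/h)^{m/(m+4\alpha)}.
\end{equation}
Let $e_1,\dots,e_m$ be an orthonormal basis of $T$, let $e_0=0$, and consider the points $z$ of the grid $u_0+10\eps\Z^m$ that lie in $B_T(u_0,\kappa_1h/2)$. Call $z$ \emph{usable} if the third sample contains points $Y_0,\dots,Y_m\in B(0,4h)$ with
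\[
|\pi_TY_l-z-\eps e_l|<\frac{\eps}{10m},\qquad l=0,\dots,m.
\]
For a usable $z$, take the first such points, put $y_z=Y_0$, and let $T_z$ be the span of the vectors $Y_l-Y_0$. Let $(w_z)$, indexed by the usable points, be the solution of least Euclidean norm of
\begin{equation}\label{weights}
\sum_zw_z=1,\qquad\sum_zw_z\,\pi_Ty_z=0.
\end{equation}
If there is no solution, we again keep $\tilde f$.

Fix a smooth radial probability density $\chi$ supported in the unit ball of $\R^m$, and let $\chi_t(v)=t^{-m}\chi(v/t)$. For the points $X_i$ of the fourth sample that lie in $B(y_z,4\eps)$, write $X_i-y_z=v_i+v_i^\perp$ with $v_i\in T_z$ and $v_i^\perp\perp T_z$. Summing over these points, define
\[
A_z=\frac1N\sum_i\chi_\eps(v_i),\qquad
E_z=\frac{m}{2N(N-1)}\sum_{i\ne j}\chi_\eps\Bigl(\frac{v_i+v_j}2\Bigr)\,\chi_r(v_i-v_j)\,\frac{|v_i^\perp-v_j^\perp|^2}{|v_i-v_j|^2}.
\]
With $A=\sum w_zA_z$ and $E=\sum w_zE_z$, the estimate is
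\begin{equation}\label{second}
A-\frac{E}{\max\{A,\tilde f/2\}}.
\end{equation}
In every case we truncate the estimate to $[0,L]$ and call the result $f^*_{h,N}(x)$.

\begin{thm}[Area Correction]\label{thmsecond}
Assume $\alpha\le1$ and \eqref{hrange}. Then, uniformly over $\Sigma$,
\[
\bigl(\E|f^*_{h,N}(x)-f(x)|^2\bigr)^{1/2}=O\Bigl(h^b+N^{-2\alpha/m}(Nh^m)^{-2\alpha/(m+4\alpha)}\Bigr).
\]
\end{thm}

The proof is in \ref{upper}. If $Q$ is the relative excess area of the manifold over the planes $T_z$, then $A$ estimates $f(1+Q)$ and $E$ estimates $f^2Q$, which explains \eqref{second}. Unusable grid points are simply discarded. There is thus no need to cover the manifold, and no logarithmic factor appears. The second term in the bound is at most $h^b$ exactly when $h^b\ge N^{-\lambda_2}$. The choice $h=N^{-\lambda/b}$ therefore completes the proof of the upper bound in Theorem \ref{main}.

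Close pairs and changes of regime are familiar from the estimation of quadratic functionals \cite{BR}, of regression variances \cite{SGWH}, and of heterogeneous causal effects \cite{KBRW}. A two-scale use of close pairs for variance estimation appears in \cite{DMRW}. In our problem the quadratic functional is the area.

\subsection{Limits of Any Correction}\label{limits}

The lower bound in Theorem \ref{main} is proved in \ref{lower}. We compare two random manifolds with wrinkles of the same height and slightly different wavelengths near $r$. Their areas differ by a factor $1+cr^{2\alpha}$, and we adjust the densities to cancel this difference. Isolated points then carry almost no information. Close pairs do carry information, but most of it can be hidden by coarser random wrinkles that tilt each pair.

The same construction applies to constant densities. Let $\Sigma_0$ consist of the members of $\Sigma$ that are uniform on $\M$, so that $f=1/\vol(\M)$.

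\begin{thm}[Uniform Distributions]\label{thmunif}
Let $\alpha>0$ and $m>2(1+\sqrt5)\alpha$, and put
\[
\lambda_\infty=\frac{4\alpha(m+2\alpha)}{m(m+4\alpha)}<\frac12 .
\]
For large $N$ we have $\mathcal R_N(\Sigma_0)\ge cN^{-\lambda_\infty}$, even for smooth compact manifolds without boundary. If $\alpha\le1$, then also $\mathcal R_N(\Sigma_0)\le CN^{-\lambda_\infty}$.
\end{thm}

For $\alpha=1$ and $m\ge7$ the exact rate is thus $N^{-4(m+2)/(m(m+4))}$. A constant density is smooth in every sense. Moreover, the manifolds in the lower bound are $C^{1+\alpha}$-small perturbations of a sphere, so taking $\alpha$ large bounds their reach and any fixed number of derivatives of their exponential maps. It follows that in the model of Theorem \ref{thmBH}, too, the rate $N^{-\beta/(2\beta+m)}$ fails when $m$ and $\beta$ are large. The regularity of the manifold does affect the minimax rate, which answers in qualitative form the question raised in \cite{BH}.

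\section{Discussion}\label{discussion}

The two unknowns in this problem behave differently. The boundary can be avoided, because a polynomial is determined by its values on a ball. The area element cannot be avoided, because it enters the definition of the density. Inequality \eqref{elbow} says exactly when the area is the harder quantity to estimate.

Our estimators use $m$ and the parameters of the class. We have not treated adaptation to these parameters, and we have not tried to optimize the constants for practical use.

Theorem \ref{main} is complete for $\beta\le1+\alpha$. Beyond this range, smoothness depends on how it is defined. With the ambient definition (A3), the theorem shows that additional derivatives of $f$ give no gain. The one exception we have not settled is $n=m+1$ with $\alpha<1$, where we do not know whether the exponent $\lambda_2$ is sharp for $\beta>1+\alpha$. With the exponential coordinates of \cite{BH}, the exact rate for $\beta>1+\alpha$ remains open. So does the sharpness of Theorem \ref{thmunif} for $\alpha>1$.

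\begin{thebibliography}{99}

\bibitem{AAL} E. Aamari, C. Aaron, C. Levrard, Minimax boundary estimation and estimation with boundary, Bernoulli 29 (2023).

\bibitem{AL} E. Aamari, C. Levrard, Nonasymptotic rates for manifold, tangent space and curvature estimation, Ann. Statist. 47 (2019).

\bibitem{BaePolonik} E. Bae, W. Polonik, Kernel smoothing on manifolds, arXiv:2601.16777.

\bibitem{BaxHar} P. Baxendale, T. E. Harris, Isotropic stochastic flows, Ann. Probab. 14 (1986).

\bibitem{BH} C. Berenfeld, M. Hoffmann, Density estimation on an unknown submanifold, Electron. J. Stat. 15 (2021).

\bibitem{BS} T. Berry, T. Sauer, Density estimation on manifolds with boundary, Comput. Statist. Data Anal. 107 (2017); arXiv:1511.08271.

\bibitem{BK} K. Bertin, N. Klutchnikoff, A minimax theory for pointwise density estimation on geometrically complex domains, arXiv:2611.38359.

\bibitem{BKO} K. Bertin, N. Klutchnikoff, F. Ouimet, A new adaptive local polynomial density estimation procedure on complicated domains, arXiv:2308.01156.

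\bibitem{BR} P. J. Bickel, Y. Ritov, Estimating integrated squared density derivatives: sharp best order of convergence estimates, Sankhy\=a A 50 (1988).

\bibitem{CJM} M. D. Cattaneo, M. Jansson, X. Ma, Simple local polynomial density estimators, J. Amer. Statist. Assoc. 115 (2020).

\bibitem{Divol} V. Divol, Measure estimation on manifolds: an optimal transport approach, Probab. Theory Related Fields 183 (2022).

\bibitem{DMRW} E. Dobriban, R. Mukherjee, J. M. Robins, Z. Wang, Improved variance estimation in homoskedastic nonparametric random-design regression via a two-scale approach, arXiv:2609.08783.

\bibitem{DR} D. Dubhashi, D. Ranjan, Balls and bins: a study in negative dependence, Random Structures Algorithms 13 (1998).

\bibitem{GM} T. Gasser, H.-G. M\"uller, Kernel estimation of regression functions, in: Smoothing Techniques for Curve Estimation, Springer, 1979.

\bibitem{HallPark} P. Hall, B. U. Park, New methods for bias correction at endpoints and boundaries, Ann. Statist. 30 (2002).

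\bibitem{Hendriks} H. Hendriks, Nonparametric estimation of a probability density on a Riemannian manifold using Fourier expansions, Ann. Statist. 18 (1990).

\bibitem{JK} D. Jerison, C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, Adv. Math. 46 (1982).

\bibitem{KBRW} E. H. Kennedy, S. Balakrishnan, J. M. Robins, L. Wasserman, Minimax rates for heterogeneous causal effect estimation, Ann. Statist. 52 (2024).

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954).

\bibitem{Pelletier} B. Pelletier, Kernel density estimation on Riemannian manifolds, Statist. Probab. Lett. 73 (2005).

\bibitem{SGWH} Y. Shen, C. Gao, D. Witten, F. Han, Optimal estimation of variance in nonparametric regression with random design, Ann. Statist. 48 (2020).

\bibitem{Tsybakov} A. B. Tsybakov, Introduction to Nonparametric Estimation, Springer, 2009.

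\bibitem{WuWu} H.-T. Wu, N. Wu, Strong uniform consistency with rates for kernel density estimators with general kernels on manifolds, Inf. Inference 11 (2022).

\end{thebibliography}

\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}

\section{Proofs of the Upper Bounds}\label{upper}

We begin with two standard facts. The first follows from the inverse function theorem. Let $y\in\Gamma$ be close to $0$, and let $T$ be a subspace at a small angle $\vartheta$ from the tangent space $T_y\Gamma$. In a ball of fixed radius about $y$, the set $\Gamma$ is a graph $v\mapsto y+v+g_T(v)$ over $T$, with
\begin{equation}\label{chart}
g_T(0)=0,\qquad\|g_T\|_{C^{1+\alpha}}\le C,\qquad|Dg_T(v)|\le C(\vartheta+|v|^a)\le1.
\end{equation}
In this chart $dV=J(Dg_T)\,dv$, and the function $\bar f(v)=F(y+v+g_T(v))$ is bounded in $C^b$. The projection $\pi_T$ shrinks distances on the graph by a factor less than $2$. For small $G$, with $|G|$ the Frobenius norm,
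\[
J(G)=1+\tfrac12|G|^2+O(|G|^4),\qquad |DJ(G)|\le C|G|.
\]

The second fact is equivalence of norms. If $p$ is a polynomial of bounded degree and $B'\subset B_T(0,4h)$ is a ball of radius $\kappa'h$, then
\begin{equation}\label{norms}
\sup_{B_T(0,4h)}\bigl(|p|+h|Dp|\bigr)\le C(\kappa')\sup_{B'}|p|.
\end{equation}

Put $\delta=h^b$ and $\delta'=h^{\min\{b,1\}}$. We may assume that $h$ and $\delta$ are small, and we have
\begin{equation}\label{deltas}
\delta\le\delta',\qquad\delta'h^{2\alpha}\le\delta,\qquad Nh^m\delta^2\ge c.
\end{equation}
The smoothness of $f$ will be used in only two ways. First, $|f-f(x)|\le C\delta'$ on $\M\cap B(0,4h)$. Second, within distance $4h$ of the base point of a chart, $\bar f$ differs from its Taylor polynomial of degree $\lceil b\rceil-1$ by at most $C\delta$.

\begin{proof}[Proof of Lemma \ref{lemball}]
(a) Let $\vartheta=\angle(T,T_x)$, which is the largest distance from a unit vector $e\in T$ to $T_x$. Given such an $e$, use (ii) to choose $X,X'\in\mathcal X$ whose projections are within $\kappa_2h$ of $u_0\pm\kappa_1he$. Put $v=(X-X')/(2\kappa_1h)$. Then $|\pi_Tv-e|\le\kappa_2/\kappa_1\le1/4$. By (i) and (A1), $v$ is within $Ch^a$ of both $T$ and $T_x$. Hence $\dist(e,T_x)\le Ch^a+\vartheta/4$, which gives $\vartheta\le Ch^a$.

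Suppose that $y\in\Gamma\cap B(0,4h)$ projects into $\Omega$ and is not in $\M$. By (A2), the set $B(y,\kappa_1h)\setminus\M$ contains a cap of radius $\kappa\kappa_1h$. The center of this cap projects into $B_T(u_0,2\kappa_1h)$, at distance at least $\kappa\kappa_1h/2$ from $\pi_T\mathcal X$. This contradicts (ii) when $\kappa_2<\kappa\kappa_1/2$.

(b) Take $T=T_x$, so that (i) holds. By (A2), the projection of $\M\cap B(0,h)$ contains a ball of radius $\kappa h/2$. Let $p$ be the Taylor polynomial of $\bar f$ at $0$. Let $u_0$ maximize $|p|$ on the concentric closed ball of half the radius. By \eqref{norms},
\[
|p(u_0)|\ge cf(x),\qquad |Dp|\le C|p(u_0)|/h.
\]
If $\kappa_1$ is small, then $B_T(u_0,3\kappa_1h)$ lies in the projection of $\M\cap B(0,h)$, and $|p|\ge|p(u_0)|/2$ on it. There $\bar f\ge0$, so $\bar f\ge cf(x)/2-C\delta\ge\delta$ once $C_1$ is large.

Cover the closure of $B_T(u_0,2\kappa_1h)$ by a bounded number of balls of radius $\kappa_2h/3$ with centers in it. The part of $\M$ over each ball has probability at least $ch^m\delta$. If each part contains a sample point, then (ii) holds. The probability that some part is empty is at most $C\exp(-cNh^m\delta)\le C\exp(-c/\delta)$.
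\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfirst}]
By Lemma \ref{lemball}(b), the event that no admissible pair exists contributes $O(\delta)$ to the bias and $O(\delta^2)$ to the mean square error. Condition on the first sample, and suppose that a pair has been selected. Use the chart \eqref{chart} over $T$ with base point $0$.

Let $p$ be the Taylor polynomial of $g_T$ of degree $\lceil\alpha\rceil$. Its residuals on $\mathcal X$ are $O(h^{1+\alpha})$, so the same is true of the minimizer $\hat g$. Hence $|\hat g-p|\le Ch^{1+\alpha}$ on $\pi_T\mathcal X$. Let $s$ be the supremum of $|\hat g-p|$ on $B_T(u_0,2\kappa_1h)$. By (ii) and \eqref{norms},
\[
s\le Ch^{1+\alpha}+\kappa_2C(2\kappa_1)\,s.
\]
For small $\kappa_2$ this gives $s\le Ch^{1+\alpha}$. Using \eqref{norms} again, $|D\hat g-Dg_T|\le Ch^\alpha$ on $\Omega$. Both gradients are $O(h^a)$ there, so
\[
J(Dg_T)/J(D\hat g)=1+O(h^{\alpha+a})\qquad\text{on }\Omega.
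\]

By Lemma \ref{lemball}(a), the whole graph over $\Omega$ lies in $\M\cap B(0,4h)$. By \eqref{norms} and the reproducing property, $\int K^2=K|_{\Omega}(0)\le C\sup_\Omega|K|$, where $K|_\Omega$ denotes the polynomial that defines $K$. Since $\int K^2\ge ch^m\sup_\Omega|K|^2$, we have $|K|\le Ch^{-m}$. The conditional mean of \eqref{first} is therefore
\begin{equation}\label{condmean}
\int_\Omega K\,\bar f\,\frac{J(Dg_T)}{J(D\hat g)}\,du=f(x)+O\bigl(\delta+Sh^{\alpha+a}\bigr).
\end{equation}
Each summand is bounded by $Ch^{-m}$ and has variance at most $CSh^{-m}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsecond}]
Write $\phi=f(x)$, so that $S\le\phi+C\delta'$. The estimator is bounded, so events of probability $C\exp(-c/\delta)$ may be ignored.

\emph{Step 1: the preliminary estimate.} For small $h$, the error term in \eqref{condmean} is at most $\phi/10+C\delta'$. By Bernstein's inequality, $\tilde f$ deviates from its conditional mean by more than $(\phi+\delta')/10$ with probability at most $2\exp(-cNh^m\delta')\le2\exp(-c/\delta)$. Together with Lemma \ref{lemball}(b), this allows us to assume that
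\[
|\tilde f-\phi|\le\phi/5+C\delta'.
\]
The case $\tilde f\le C_2\delta'$ can then occur only if $S\le C\delta'$. For such distributions, Theorem \ref{thmfirst} and \eqref{deltas} bound the mean square error of $\tilde f$ by $C\delta^2$.

From now on, condition on the first two samples and suppose that $\tilde f>C_2\delta'$. If $C_2$ is large, then
\[
\tilde f/2\le f\le2\tilde f\quad\text{on }\M\cap B(0,4h),\qquad\delta'\le C\phi,\qquad N\phi\asymp\eps^{-m}.
\]
Also $(h/\eps)^m=Nh^m\tilde f\ge c/\delta$ is large. In particular $\eps^2\le r\le\eps\le h$.

\emph{Step 2: the planes and the weights.} Each of the $m+1$ regions that define the usability of $z$ has probability at least $c/N$. Divide the third sample into $m+1$ parts and ask that part $l$ hit region $l$. This shows that $z$ is usable with probability at least $c$. The regions are disjoint, so their counts are negatively associated. The indicators of usability are increasing functions of disjoint groups of counts. They are therefore negatively associated as well, and their sums obey the Chernoff bounds valid for independent indicators \cite{DR}.

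Inside $B_T(u_0,\kappa_1h/2)$, take a regular simplex of size comparable to $h$, and place a ball of radius $ch$ at each vertex, with $c$ small. Outside an event of probability $C\exp(-c/\delta)$, each ball contains at least $c(h/\eps)^m$ usable points. The averages of $\pi_Ty_z$ over these $m+1$ groups form a slightly perturbed simplex. The origin is an affine combination of its vertices with bounded coefficients. Spreading each coefficient evenly over its group gives a solution of \eqref{weights}. Hence the solution of least norm satisfies
\begin{equation}\label{wbounds}
\sum w_z^2\le C(\eps/h)^m,\qquad\sum|w_z|\le C,
\end{equation}
where the second bound follows from the first by Cauchy--Schwarz. Condition also on the third sample.

For a usable $z$, the vectors $\pi_T(Y_l-Y_0)/\eps$ form a matrix within $1/5$ of the identity. Each $Y_l-Y_0$ is within $C\eps^{1+\alpha}$ of $T_{y_z}\Gamma$. Hence $\angle(T_z,T_{y_z}\Gamma)\le C\eps^\alpha$. The balls $B(y_z,4\eps)$ are disjoint, and by Lemma \ref{lemball}(a) their intersections with $\Gamma$ lie in $\M$. Let $g_z$ be the graph function over $T_z$ with base point $y_z$. By \eqref{chart}, $|Dg_z|\le C\eps^\alpha$ on $|v|\le2\eps$. Define
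\[
Q_z=\frac12\int\chi_\eps|Dg_z|^2\,dv,\qquad Q=\sum w_zQ_z=O(\eps^{2\alpha}).
\]

\emph{Step 3: the means.} Since $b\le2$ and $\chi$ is radial, $\int\chi_\eps\bar f=f(y_z)+O(\delta)$. Therefore
\[
\E A_z=\int\chi_\eps\,\bar f\,J(Dg_z)=f(y_z)+\phi Q_z+O\bigl(\delta+\delta'\eps^{2\alpha}+\phi\eps^{4\alpha}\bigr).
\]
By \eqref{weights} and Taylor expansion in the chart over $T$, we have $\sum w_zf(y_z)=\phi+O(\delta)$. Using $\delta'\eps^{2\alpha}\le\delta$ and $\eps^{4\alpha}\le r^{2\alpha}$, we obtain
\begin{equation}\label{meanA}
\E A=\phi+\phi Q+O(\delta+\phi r^{2\alpha}).
\end{equation}

For $E_z$, let $w=|w|e$ with $|w|\le r$, and let $|v|\le\eps$. The difference quotient of $g_z$ along $w$ is the average of $\partial_eg_z$ on a segment, on which $\partial_eg_z$ oscillates by at most $Cr^\alpha$. The squared norm of an average is the average squared norm minus the variance, so
\[
\frac{|g_z(v+w/2)-g_z(v-w/2)|^2}{|w|^2}=\int_{-1/2}^{1/2}|\partial_eg_z(v+tw)|^2\,dt+O(r^{2\alpha}).
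\]
Integrate against $\chi_\eps(v)$ and move the shift onto $\chi_\eps$. By symmetry in $t$,
\[
\int_{-1/2}^{1/2}\chi_\eps(v-tw)\,dt=\chi_\eps(v)+O\bigl(\eps^{-m}(r/\eps)^2\bigr).
\]
The resulting error is $O(\eps^{2\alpha}(r/\eps)^2)=O(r^{2\alpha})$, because $\alpha\le1$. The average of $|\partial_eg_z|^2$ over directions $e$ is $|Dg_z|^2/m$. Thus
\[
\frac m2\iint\chi_\eps(v)\chi_r(w)\,\frac{|g_z(v+w/2)-g_z(v-w/2)|^2}{|w|^2}\,dv\,dw=Q_z+O(r^{2\alpha}).
\]
The mean of $E_z$ is this integral with an additional factor, the product of the values of $\bar fJ(Dg_z)$ at $v\pm w/2$. That factor equals $\phi^2+O(\phi\delta'+\phi^2\eps^{2\alpha})$. Hence
\begin{equation}\label{meanE}
\E E=\phi^2Q+O\bigl(\phi(\delta+\phi r^{2\alpha})\bigr).
\end{equation}

\emph{Step 4: the variances.} The balls $B(y_z,4\eps)$ are disjoint, so \eqref{wbounds} gives
\[
\var A\le\frac CN\sum w_z^2\,\phi\,\eps^{-m}\le\frac{C\phi}{Nh^m}\le C\delta^2.
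\]
The statistic $E$ is a U-statistic of order two. Let $H$ be its kernel and $H_1(X)=\E[H(X,X')\mid X]$. The squared difference quotients are $O(\eps^{2\alpha})$, so disjointness and \eqref{wbounds} give
\[
\E H_1^2\le C\phi^3\eps^{4\alpha}h^{-m},\qquad\E H^2\le C\phi^2\eps^{4\alpha}h^{-m}r^{-m}.
\]
Since $N\phi\asymp\eps^{-m}$ and $r\le\eps$,
\[
\var E\le\frac4N\,\E H_1^2+\frac2{N(N-1)}\,\E H^2
\le C\phi^4\eps^{4\alpha}\Bigl(\frac\eps h\Bigr)^m\Bigl(\frac\eps r\Bigr)^m=C\phi^4r^{4\alpha}.
\]
The last equality is the definition of $r$ in \eqref{scales}.

\emph{Step 5: conclusion.} Let $A_+=\max\{A,\tilde f/2\}$. Then $A_+\ge\phi/4$ and $|A_+-\phi|\le|A-\phi|$. We have
\[
A-\frac E{A_+}-\phi=(A-\phi-\phi Q)-\frac{E-\phi^2Q}{A_+}+\frac{\phi Q\,(A_+-\phi)}{A_+}.
\]
By \eqref{meanA}, \eqref{meanE} and Step 4, the first two terms are $O(\delta+\phi r^{2\alpha})$ in $L^2$. The third is at most $C\eps^{2\alpha}|A-\phi|$, which is $O(\delta+\phi r^{2\alpha})$ in $L^2$ because $\eps^{4\alpha}\le r^{2\alpha}$. Finally,
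\[
\phi r^{2\alpha}\asymp\phi^{\,1-\frac{2\alpha}m-\frac{2\alpha}{m+4\alpha}}\;N^{-2\alpha/m}(Nh^m)^{-2\alpha/(m+4\alpha)}.
\]
If $m\ge4\alpha$, the exponent of $\phi\le L$ is positive and we are done. If $m<4\alpha$, then $\phi r^{2\alpha}\le\phi\eps^{m/2}\le CN^{-1/2}\le C\delta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmunif}]
Take $F$ constant and $b=1+\alpha$, and let $h=h_0$ be a small constant. The two consequences of smoothness listed after \eqref{deltas} now hold for any $\delta,\delta'>0$. Take $\delta=\delta'=N^{-1/2}$, and use the threshold $C_2\delta'$ in Section \ref{area}. Then \eqref{deltas} holds, so the three proofs above apply unchanged. They bound the risk by
\[
C\bigl(N^{-1/2}+N^{-2\alpha/m-2\alpha/(m+4\alpha)}\bigr)\le CN^{-\lambda_\infty}.\qedhere
\]
\end{proof}

\section{Proofs of the Lower Bounds}\label{lower}

Let $\Sp\subset\R^{m+1}\subset\R^n$ be a sphere through the origin, with radius $R$ and outward unit normal $\nu$, extended radially. A function of the first few coordinates is regarded as a function on $\R^n$. Fix a smooth $\psi:\R^{m+1}\to[0,1]$ that equals $1$ on $[-1,1]^{m+1}$ and is supported in $[-2,2]^{m+1}$. Fix also a smooth $\iota:\R\to[-1/2,1/2]$, supported in $[-1,1]$, with $\iota(t)=t$ near $0$.

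All our examples have the following form. A smooth map $\Phi$ is close to the inclusion of $\R^{m+1}$ in the $C^{1+\alpha}$ norm, and a function $F\ge1/2$ has $C^\beta$ norm bounded independently of $R$. We take the probability distribution proportional to $F\,dV$ on $\Phi(\Sp)$, and translate it so that $\Phi(0)$ goes to $x$. By the inverse function theorem, this distribution belongs to $\Sigma$ if $R$ is large and $\Phi$ is close enough to the inclusion. We fix such an $R$. The amplitude $c_0>0$ below is a constant small enough to ensure the required closeness.

\begin{proof}[Proof of the lower bound $cN^{-\lambda_1}$]
Let $h=N^{-1/(2b+m)}$ and $F_0=1$. If $\beta\le1+\alpha$, take $\Phi(y)=y$ and $F_1(y)=1+c_0h^b\psi(y/h)$. If $\beta>1+\alpha$, take
\[
\Phi(y)=y+c_0h^b\psi(y/h)\nu(y),\qquad F_1=1+\iota\circ d,
\]
where $d$ is the signed distance to $\Sp$. In both cases $F_1(\Phi(u))=1+c_0h^b\psi(u/h)$ for $u\in\Sp$. The two normalizing constants differ by $O(h^{m+b})$. So the two densities differ by at least $ch^b$ at $\Phi(0)$, while their $\chi^2$ divergence is $O(h^{m+2b})=O(1/N)$. The two-point method \cite[Chapter 2]{Tsybakov} gives risk at least $ch^b$.
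\end{proof}

The remaining bounds use wrinkled manifolds. Creating area with small wrinkles goes back to Nash \cite{Nash}. We make the wrinkles isotropic, as in \cite{BaxHar}, so that their average effect on area does not depend on the tangent plane. The combination of moment matching with a decomposition of the sample into small clusters follows \cite{SGWH}.

\medskip\noindent\emph{The scales.}
Assume $m>2(1+\sqrt5)\alpha$, so that in particular $m>6\alpha$. Let $\eps=N^{-1/m}$, and let $c_1$ be a small constant. We choose $h$ and $r$ so that
\begin{equation}\label{balance}
Nh^m\omega^{m+4\alpha}=c_1,\qquad\text{where }\omega=r/\eps.
\end{equation}
There are two cases.
\begin{itemize}
\item In the \emph{local case}, used for Theorem \ref{main}, we assume \eqref{elbow} and require $r^{2\alpha}=h^b$. Then $r^{2\alpha}\asymp N^{-\lambda_2}$.
\item In the \emph{global case}, used for Theorem \ref{thmunif}, we take $h=2R$. Then $r^{2\alpha}\asymp N^{-\lambda_\infty}$.
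\end{itemize}
In both cases $N^{-1/2}=o(r^{2\alpha})$, and $Nh^m$ grows like a positive power of $N$. Hence $\omega$ decays like a power of $N$, and we can fix an integer $k\ge2$ such that $\omega^{k\alpha/32}\le N^{-2}$ for large $N$. Put $\ell=\eps\omega^{7/8}$, so that $r\ll\ell\ll\eps\ll h$. The constants $C$ below may depend on $k$, $R$ and $c_0$, but not on $c_1$ once $N$ is large.

\medskip\noindent\emph{The coarse field.}
Let $s$ run over the numbers $\eps,\eps/2,\eps/4,\dots$ that are at least $r$. Put $a_s=c_0s^{1+\alpha}(s/\eps)^{\alpha/8}$, and define on $\R^{m+1}$
\[
\Psi(u)=u+\sum_s\ \sum_{z\in s\Z^{m+1}}a_s\,\psi\Bigl(\frac{u-z}s\Bigr)\Bigl(\eta_{s,z,0}+\sum_{l=1}^{m+1}\eta_{s,z,l}\,\frac{u_l-z_l}s\Bigr).
\]
The vectors $\eta_{s,z,l}\in\R^{m+1}$ are independent. Their coordinates are independent, with density proportional to $(1-t^2)^{2k}$ on $[-1,1]$. The terms of scale $s$ have total $C^{1+\alpha}$ norm at most a fixed multiple of $c_0(s/\eps)^{\alpha/8}$, which is summable. So $\Psi$ is close to the identity in $C^{1+\alpha}$, and $D\Psi=\Id+O(\eps^\alpha)$. The law of $\Psi$ is the same under both hypotheses.

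\medskip\noindent\emph{The fine field.}
We need a smooth compactly supported $\zeta:\R\to\R$ and a constant $\gamma>0$ with
\begin{equation}\label{window}
\sum_{z\in\Z}\zeta(t-z)^2=1,\qquad\sum_{z\in\Z}\zeta'(t-z)^2=\gamma^2\qquad\text{for all }t.
\end{equation}
To obtain them, let $\zeta_0(t)=\exp(-1/(4-t^2))$ on $(-2,2)$ and $\zeta_0=0$ elsewhere. Project the curve $t\mapsto(\zeta_0(t-z))_{z\in\Z}$ radially onto the unit sphere of square-summable sequences. The projected curve has nonzero speed, because by strict log-concavity the ratio of two consecutive nonzero coordinates has nonzero derivative. Reparametrizing it at constant speed, by a diffeomorphism that commutes with integer translations, gives \eqref{window}.

We also need maps $\Xi_0,\Xi_1:\R^{m+1}\to\R^{m+2}$ that are conformal, meaning that $D\Xi_j^\top D\Xi_j=\sigma_j^2\,\Id$. Let $\Xi_0(y)=(y,0)$, so that $\sigma_0=1$. In the global case let $\Xi_1=2\Xi_0$, so that $\sigma_1=2$. In the local case, fix a nonzero smooth function $\varphi$ supported in $(1/2,1)$ with $\varphi^2\le1/4$. Put $\sigma(t)=1+\int_t^\infty\varphi^2$ and
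\[
\Xi_1(y)=\Bigl(\sigma(|y|/h)\,y,\ \ h\int_{|y|/h}^\infty\varphi(t)\sqrt{t\,(2\sigma(t)-t\varphi(t)^2)}\;dt\Bigr).
\]
With $t=|y|/h$, this map stretches tangential directions by $\sigma$. The square of its radial stretch is
\[
(\sigma-t\varphi^2)^2+t\varphi^2(2\sigma-t\varphi^2)=\sigma^2.
\]
So it is conformal with $\sigma_1(y)=\sigma(|y|/h)$, and it agrees with $\Xi_0$ outside $B(0,h)$. The derivative of its first $m+1$ components is symmetric with eigenvalues at least $3/4$. In all cases, therefore, $|\Xi_j(y)-\Xi_j(y')|\ge\frac34|y-y'|$.

Let $\xi_z\in\R^{m+1}$, for $z\in\Z^{m+2}$, be independent of each other and of $\Psi$. Their coordinates are independent copies of a bounded symmetric variable whose first $k$ moments are those of a standard Gaussian. Gauss--Hermite quadrature provides such a variable. Define
\[
V_j(y)=c_0r^{1+\alpha}\sum_{z\in\Z^{m+2}}\xi_z\prod_{l=1}^{m+2}\zeta\bigl(\Xi_j(y)_l/r-z_l\bigr),\qquad\Theta_j(y)=y+V_j(y).
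\]
The derivatives of $V_j$ of order $d$ are at most a fixed multiple of $c_0r^{1+\alpha-d}$. So $\Theta_j$ is a diffeomorphism, close to the identity in $C^{1+\alpha}$. There is a constant $C_*$ such that, at points more than $C_*r/2$ apart, $V_j$ and its derivatives depend on disjoint sets of the $\xi_z$.

The $m+1$ components of $V_j$ are independent. By \eqref{window} and conformality, each component $v$ satisfies
\begin{equation}\label{cov}
\E v(y)^2=c_0^2r^{2+2\alpha},\qquad\E\,v(y)\nabla v(y)=0,\qquad\E\,\nabla v(y)\nabla v(y)^\top=\tau^2\sigma_j(y)^2\,\Id,
\end{equation}
where $\tau=c_0\gamma r^\alpha$.

\medskip\noindent\emph{The hypotheses.}
Let $W$ be a standard Gaussian vector in $\R^{m+1}$ and $e$ a unit vector. Let $\mu(t)$ be the expectation of the Taylor polynomial of degree $k$ of $t\mapsto|e+tW|$ at $0$. It does not depend on $e$, it is even, and $\mu(t)=1+\frac m2t^2+O(t^4)$. Under hypothesis $j\in\{0,1\}$ we take
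\[
\M_j=\Theta_j^{-1}(\Psi(\Sp)),\qquad f_j(y)=\frac{\mu(\tau)}{\mu(\tau\sigma_j(y))},\qquad Z_j=\int_{\M_j}f_j\,dV,
\]
and the density $f_j/Z_j$ on $\M_j$. Thus $f_0=1$, while $f_1$ is constant on $B(0,h/2)$, with
\begin{equation}\label{gap}
1-f_1\asymp r^{2\alpha}\quad\text{on }B(0,h/2).
\end{equation}
In the global case $f_1$ is constant everywhere. In the local case $\|f_1-1\|_{C^b}$ is at most a fixed multiple of $\tau^2h^{-b}=c_0^2\gamma^2$. So every realization, after translation, belongs to $\Sigma_0$ in the global case, and to $\Sigma$ in the local case if $\beta\le1+\alpha$.

\medskip\noindent\emph{A richer experiment.}
Let $U_0=0$, and let $U_1,\dots,U_{8N}$ be independent uniform points on $\Sp$, independent of the fields. Put
\[
Y_i=\Psi(U_i),\qquad X_i=\Theta_j^{-1}(Y_i),\qquad\nu_i=\operatorname{cof}\bigl(D\Psi(U_i)\bigr)\,\nu(U_i),
\]
where $\operatorname{cof}G=(\det G)\,G^{-\top}$. The area element of $\Theta_j^{-1}\circ\Psi$ on $\Sp$ at $U_i$ is $|D\Theta_j(X_i)^\top\nu_i|/\det D\Theta_j(X_i)$. Given everything else, let $I_i\in\{0,1\}$ be independent, with $I_i=1$ with probability
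\begin{equation}\label{accept}
\frac12\,f_j(X_i)\,\frac{|D\Theta_j(X_i)^\top\nu_i|}{\det D\Theta_j(X_i)}=\frac12+o(1).
\end{equation}
This is rejection sampling. Given the fields and the $I_i$, the points $X_i$ with $i\ge1$ and $I_i=1$ are independent samples of $f_j/Z_j$.

\begin{lem}\label{lemtv}
If $c_1$ is small and $N$ is large, the laws of $(U_i,X_i,I_i)_{0\le i\le8N}$ under the two hypotheses are at total variation distance at most $1/4$.
\end{lem}

\begin{proof}
We use the squared Hellinger distance $H^2=\int(\sqrt{q_0}-\sqrt{q_1})^2$. It is subadditive over products, and total variation is at most $H$.

\emph{Step 1: clusters.} Join two of the points $U_i$ if their distance is at most $\ell$, and call the connected components \emph{clusters}. A cluster is \emph{active} if it meets the closed ball of radius $2h$ about $0$. Let $\mathcal G$ be the event that no other point lies within $16m\ell$ of $U_0$, and that no point in $B(0,3h)$ has two other points within $16m\ell$. By \eqref{balance} and $m>6\alpha$, its complement has probability at most
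\[
CN\ell^m+CNh^m(N\ell^m)^2\le C\omega^{7m/8}+C\omega^{3m/4-4\alpha}=o(1).
\]
Condition on the $U_i$ and assume $\mathcal G$. Every active cluster is then a single point or a pair. Call a pair \emph{close} if its points are at most $C_*r$ apart.

\emph{Step 2: private variables.} Consider an active cluster, relabeled as $\{U_1\}$ or $\{U_1,U_2\}$. Let $t_*$ be the distance from $U_1$ to the nearest point outside the cluster. Let $s$ be the largest scale with $4ms\le t_*$. Then
\[
s\ge\min\{\eps,t_*/(8m)\}\ge\ell/(8m),
\]
and $s\ge2\ell$ for a pair. Let $z\in s\Z^{m+1}$ be nearest to $U_1$. The bump $\psi((\cdot-z)/s)$ equals $1$ on the cluster, and its support contains no other $U_i$.

The \emph{private variable} $\eta$ of the cluster is $\eta_{s,z,0}$ for a single point. For a pair it is $(\eta_{s,z,0},\eta_{s,z,l})$, where $l$ is chosen so that $|U_{2,l}-U_{1,l}|\ge|U_2-U_1|/\sqrt{m+1}$. Condition also on all the variables $\eta_{s,z,l}$ that are not private.

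Now $Y_i$ and $\nu_i$ depend only on the private variable of their own cluster, if it has one. The observation $(X_i,I_i)$ depends in addition on the restriction of $V_j$ to $B(Y_i,r)$ and on its own independent randomization. Points of different clusters satisfy $|Y_i-Y_{i'}|\ge\ell/2\gg r$ for all values of the private variables. Different clusters therefore involve disjoint sets of the $\xi_z$, and their observations are independent. Inactive clusters occur only in the local case. They stay away from $B(0,h)$, so their laws are the same under both hypotheses. It remains to bound $H^2$ for one active cluster.

\emph{Step 3: the density of one cluster.} Put
\[
\theta=(r/s)^\alpha(\eps/s)^{\alpha/8},\qquad\text{so that}\qquad r^\alpha\le\theta\le C\omega^{\alpha/64}.
\]
The vector $\mathbf Y$ of the points $Y_i$ of the cluster is an invertible affine function of $\eta$. Write $\eta=\mathcal A(\mathbf Y)$. For a single point, the linear part of $\mathcal A$ is $y_1\mapsto y_1/a_s$. For a pair it sends $(y_1,y_2)$ to
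\[
\Bigl(\frac{y_1}{a_s}-\frac{U_{1,l}-z_l}{s}\,\eta',\ \eta'\Bigr),\qquad\text{where }\eta'=\frac{s\,(y_2-y_1)}{a_s\,(U_{2,l}-U_{1,l})}.
\]
For a configuration $\mathbf x=(x_i)$, define $\bar\eta=\mathcal A(\mathbf x)$ and $\Delta=\mathcal A((\Theta_j(x_i))_i)-\mathcal A(\mathbf x)$. Then $\Delta$ is a linear function of the values $V_j(x_i)$. Since $|V_j|\le Cr^{1+\alpha}$ and $|DV_j|\le Cr^\alpha$, there is a constant $C_3$ with
\begin{equation}\label{shift}
|\Delta|_\infty\le C_3\theta,
\end{equation}
provided, for a pair, that $|x_1-x_2|\le4|U_1-U_2|$. This proviso holds for every possible value of $\mathbf Y$ and of the observed configuration $\mathbf X$.

Let $p$ be the density of $\eta$, and regard $\nu_i=\nu_i(\eta)$ as a polynomial in $\eta$. Its coefficients are bounded, and $|\nu_i|=1+o(1)$ on the support of $p$. For $0\le t\le1$ define
\begin{align*}
w_{i,1}(t)&=\frac12\,\frac{\mu(t\tau)}{\mu(t\tau\sigma_j(x_i))}\,\bigl|(\Id+tDV_j(x_i))^\top\nu_i(\bar\eta+t\Delta)\bigr|,\\
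w_{i,0}(t)&=\det(\Id+tDV_j(x_i))-w_{i,1}(t),\\
q_j(t)&=\E_\xi\Bigl[\,p(\bar\eta+t\Delta)\prod_iw_{i,I_i}(t)\Bigr].
\end{align*}
By \eqref{accept} and the change of variables $Y_i=\Theta_j(X_i)$, the joint density of $\mathcal A(\mathbf X)$ and the bits of the cluster, evaluated at $(\bar\eta,(I_i))$, is $q_j(1)$.

Call $\{|\bar\eta|_\infty\le1-2C_3\theta\}$ the \emph{inner cube}. If $\mathcal A(\mathbf X)$ lies outside it, then $|\eta|_\infty\ge1-3C_3\theta$ by \eqref{shift}. This has probability at most $C\theta^{2k+1}$.

On the inner cube, each factor $1-\bar\eta_l^2$ of $p$ changes by a bounded ratio when $\bar\eta$ is replaced by $\bar\eta+t\Delta$. So $p(\bar\eta+t\Delta)\asymp p(\bar\eta)$, and the derivatives of $p$ of order at most $k$ at $\bar\eta+t\Delta$ are bounded by $Cp(\bar\eta)^{1/2}$. Both weights $w_{i,0}$ and $w_{i,1}$ equal $1/2+o(1)$. Each derivative in $t$ produces a factor $\Delta$, $DV_j$ or $\tau$, and all three are $O(\theta)$. Therefore, on the inner cube,
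\begin{equation}\label{derivs}
q_j(1)\ge c\,p(\bar\eta),\qquad|q_j^{(d)}(t)|\le C\theta^d\,p(\bar\eta)^{1/2}\quad(0\le d\le k).
\end{equation}
Suppose that, for some $d\le k$, the derivatives of $q_0$ and $q_1$ of order less than $d$ agree at $t=0$ throughout the inner cube. By Taylor's theorem and \eqref{derivs},
\begin{equation}\label{hell}
H^2\le\sum_{(I_i)}\int_{\text{inner cube}}\frac{(q_0(1)-q_1(1))^2}{q_0(1)+q_1(1)}\,d\bar\eta+C\theta^{2k+1}\le C\theta^{2d}.
\end{equation}

\emph{Step 4: matching derivatives.} For every cluster, $q_j(0)$ does not depend on $j$. Moreover $q_j'(0)=0$, because $\mu$ is even and the remaining first-order terms are linear in the centered variables $\xi_z$. So \eqref{hell} holds with $d=2$, and we use this for close pairs.

For single points and for pairs that are not close, we claim that \eqref{hell} holds with $d=k$. Inside the expectation defining $q_j$, each Taylor coefficient of order less than $k$ is a polynomial of degree less than $k$ in the $\xi_z$. Its expectation does not change if we make the $\xi_z$ Gaussian, and we do so. The rest of this step is a computation with power series in $t$ modulo $t^k$.

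A configuration in the inner cube is a possible value of $\mathbf Y$. For a pair that is not close, this gives $|x_1-x_2|>C_*r/2$, so the two points involve disjoint sets of the $\xi_z$. By \eqref{cov}, the matrices $DV_j(x_i)$ are therefore independent of each other and of all the values $V_j(x_i)$. Their entries are independent centered Gaussians with standard deviation $\tau\sigma_j(x_i)$.

Condition on the values $V_j(x_i)$, which fixes $\Delta$. For any nonzero vector $v$, rotation invariance and the definition of $\mu$ give
\[
\E\,|(\Id+tDV_j(x_i))^\top v|=|v|\,\mu(t\tau\sigma_j(x_i)).
\]
Independence of the entries gives $\E\det(\Id+tDV_j(x_i))=1$. Hence the conditional expectations of $w_{i,1}(t)$ and $w_{i,0}(t)$ are
\[
\tfrac12\,\mu(t\tau)\,|\nu_i(\bar\eta+t\Delta)|\qquad\text{and}\qquad1-\tfrac12\,\mu(t\tau)\,|\nu_i(\bar\eta+t\Delta)|,
\]
and the conditional expectation of the product factors over $i$. These expressions depend on $j$ only through $\Delta$. By \eqref{cov}, the law of $\Delta$ is the same for $j=0$ and $j=1$. This proves the claim.

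\emph{Step 5: summation.} Each active cluster that is not a close pair has $H^2\le C\theta^{2k}\le C\omega^{k\alpha/32}\le CN^{-2}$. Together these clusters contribute $O(1/N)$.

A close pair has
\[
H^2\le C\theta^4=C\omega^{4\alpha}(\eps/s)^{9\alpha/2}.
\]
We now average over the $U_i$. The expected number of ordered pairs $i\ne i'$, with $i,i'\ge1$, such that $U_i\in B(0,3h)$ and $|U_i-U_{i'}|\le C_*r$ is at most $CN^2h^mr^m=CNh^m\omega^m$. Given that two indices form such a pair, the distance $t_*$ from the first point to the nearest third point, including $U_0$, satisfies
\[
\Pr(t_*\le t)\le CNt^m+C(t/h)^m\le C(t/\eps)^m.
\]
Since $s\ge\min\{\eps,t_*/(8m)\}$ and $m>9\alpha/2$, the factor $(\eps/s)^{9\alpha/2}$ has bounded conditional expectation. The expected contribution of close pairs on $\mathcal G$ is therefore at most $CNh^m\omega^{m+4\alpha}=Cc_1$.

The variables on which we conditioned have the same law under both hypotheses. So the total variation distance is at most $(Cc_1+o(1))^{1/2}+o(1)$, which is less than $1/4$ for small $c_1$ and large $N$.
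\end{proof}

\begin{proof}[Proof of the lower bounds $cN^{-\lambda_2}$ and $cN^{-\lambda_\infty}$]
First consider the global case, or the local case with $\beta\le1+\alpha$. Suppose that an estimator $\hat f$ has risk at most $c_2r^{2\alpha}$ on the relevant class. With probability tending to one, at least $N$ of the points $X_i$ with $i\ge1$ are accepted. Apply $\hat f$ to the first $N$ of them, translated by $x-X_0$. It then estimates $f_j(X_0)/Z_j$.

Given the fields, each point is accepted with probability $Z_j/(2\vol\Sp)$. So
\[
\hat Z=\frac{2\vol\Sp}{8N}\sum_{i=1}^{8N}I_i
\]
estimates $Z_j$ with root mean square error $O(N^{-1/2})=o(r^{2\alpha})$. By Chebyshev's inequality, under either hypothesis and for large $N$,
\[
|\hat f\hat Z-f_j(X_0)|\le Cc_2r^{2\alpha}
\]
with probability at least $3/4$. Since $X_0\in B(0,h/2)$, the gap \eqref{gap} applies. If $c_2$ is small, comparing $\hat f\hat Z$ with a threshold gives a test whose two error probabilities sum to at most $1/2$. By Lemma \ref{lemtv}, this sum is at least $3/4$ for every test. Hence the minimax risk is at least $cr^{2\alpha}$.

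It remains to treat the local case with $\beta>1+\alpha$. Here $\alpha<1$, $b=1+\alpha$ and $n\ge m+2$. We use the extra dimension to turn $f_1$ into a coordinate function. Write $1-f_1(y)=\varphi_1(|y|)$. The function $\varphi_1$ is constant on $[0,h/2]$ and vanishes on $[h,\infty)$, and its derivative of order $d$ is at most a fixed multiple of $c_0^2h^{1+\alpha-d}$. Solve
\[
t\,\varphi_2'(t)=\sqrt{\varphi_2(t)^2-\varphi_1'(t)^2}-\varphi_2(t)
\]
backward from $\varphi_2=1$ on $[h,\infty)$. The solution is smooth and constant on $[0,h/2]$, with $\varphi_2=1+O(h^{2\alpha})$, $\varphi_2'=O(h^{2\alpha-1})$ and $\varphi_2''=O(h^{2\alpha-2})$. The map
\[
\Lambda(y)=\bigl(\varphi_2(|y|)\,y,\ \varphi_1(|y|)\bigr)\in\R^{m+2}
\]
is therefore close to the inclusion in $C^{1+\alpha}$. The differential equation says that it is conformal with factor $\varphi_2(|y|)$.

The functions $F_0=1$ and $F_1(y)=1-\iota(y_{m+2})$ are bounded in $C^\beta$, and $F_j\circ\Lambda=f_j$. So the distributions proportional to $F_j\,dV$ on $\Lambda(\M_j)$ belong to $\Sigma$ after translation. To sample from them, retain each accepted point $X_i$ with probability $\varphi_2(|X_i|)^m/2$ and apply $\Lambda$. This operation does not depend on $j$, so the bound of Lemma \ref{lemtv} is preserved. A fraction $1/4+o(1)$ of the $8N$ points is retained, and $4\vol\Sp$ times this fraction estimates the new normalizing constant with error $O(N^{-1/2})$. The argument above now applies without change.
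\end{proof}

\end{document}
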